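\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\norm}[1]{\left\lVert {#1} \right\rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\sO}{{\mathcal{O}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}


\title[A short proof of Lebl's theorem]
{A short proof of Lebl's theorem on Levi-flat hypersurfaces
with real analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact real analytic submanifold of codimension 2 in a Stein
manifold $X$ of dimension at least 3, with $\sO(X)$-convex CR singular set.
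Lebl proved that $M$ bounds at most one compact connected smooth Levi-flat
hypersurface, and that the interior of such a hypersurface is real analytic.
We give a short elementary proof.  By the three circles theorem, analyticity
spreads along the leaves.  The maximum principle then reduces both regularity
and uniqueness to a single boundary point, where the Levi form of $M$ is
nonzero and the Frobenius theorem applies.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Consider a compact Levi-flat hypersurface $H$ with boundary $M$ in a Stein
manifold $X$ of dimension $N$.
\emph{If $M$ is real analytic, must $H$ be real analytic, and is it determined
by $M$?}
For $N \geq 3$, Lebl \cite{Lebl:bnd} answered both questions affirmatively
under a convexity assumption on the CR singularities of $M$.  The purpose of
this note is to prove his theorem using only textbook facts.

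The study of Levi-flat fillings began in dimension two, with work of Bishop
\cite{Bishop} and of Bedford and Gaveau \cite{BG}.  In higher dimensions,
fillings have been constructed by Dolbeault, Tomassini and Zaitsev \cite{DTZ},
by Lebl, Noell and Ravisankar \cite{LNR}, and by Fang, Huang, Yin and Zhou
\cite{FHYZ}.  These three papers also contain regularity or uniqueness
statements, but they require the CR singularities to be elliptic or
nondegenerate.  We know of no proof of the general theorem other than the
original one.

We use the following terminology.  Submanifolds are embedded, and smooth means
$C^\infty$.  Write $J$ for the complex structure of $X$, and
$T^c_pY = T_pY \cap J(T_pY)$ for a real submanifold $Y$.  A point of $M$ is a
\emph{CR singularity} if $\dim T^c_qM$ is not constant on any neighbourhood of
it.  For a hypersurface $H$ with boundary we put
$H^o = H \setminus \partial H$, and smoothness is understood up to the
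boundary.  We call $H$ \emph{Levi-flat} if $T^cH$ is involutive on $H^o$.  The
\emph{leaves} of the resulting foliation of $H^o$ are immersed complex
hypersurfaces.  The \emph{$\sO(X)$-convex hull} of a compact set $S$ is
\begin{equation*}
\hat{S} = \bigl\{ q \in X \bigm| \abs{f(q)} \leq \max\nolimits_S \abs{f}
\text{ for all $f$ holomorphic on $X$} \bigr\} ,
\end{equation*}
and the hull of the empty set is empty.  The main theorem of \cite{Lebl:bnd}
reads as follows.

\begin{thm}[Lebl] \label{mainthm}
Let $M$ be a compact real analytic submanifold of codimension 2 in a Stein
manifold $X$ of dimension $N \geq 3$, and assume that its set $S$ of CR
singularities satisfies $S = \hat{S}$.  If $H$ is a compact connected smooth
Levi-flat hypersurface with $\partial H = M$, then $H^o$ is real analytic, and
no other compact connected smooth Levi-flat hypersurface has boundary $M$.
\end{thm}

The proof in \cite{Lebl:bnd} first treats all CR points of $M$, using Nagano's
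theorem on CR orbits, a theorem of Diederich and Forn{\ae}ss \cite{DF}, and
two lemmas from \cite{Lebl:ext}.  A theorem of Rossi \cite{Rossi} then
provides a peak point of the set where $H$ is not analytic, and a Hartogs type
extension shows that $H$ is subanalytic near that point.  The last step is a
subanalytic version of a theorem of Malgrange \cite{Malgrange}, which is
proved for this purpose and relies also on a theorem of {\L}ojasiewicz.

We invoke none of these results.  The simplification comes from starting in
the interior, where we show that the set of nonanalytic points is a union of
leaves.  Maximizing a suitable strictly plurisubharmonic function on the
closure of that set leads to a CR point of $M$ at which the boundary of a leaf
is strictly pseudoconvex.  There one Lie bracket recovers the foliation from
$M$, and also tells on which side of $M$ the hypersurface lies.  Degenerate
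points of $M$ never have to be examined.

Several ingredients are due to others.  Looking at an extremal point of the
nonanalytic set, writing the leaves as graphs, and the final continuation
argument all come from \cite{Lebl:bnd}.  The passage from an analytic
foliation of $M$ to a holomorphic function that is real on $H$, which we
reprove in Lemma \ref{lemma:max}, is the argument of \cite[\S 2]{Lebl:ext}.
Strict pseudoconvexity at a point of contact is a classical observation, and
contact with a strongly convex domain is used for a uniqueness theorem in
\cite[\S 6]{DTZ}.  Lemma \ref{lemma:prop} could be deduced from the theorem of
Hanges and Treves \cite{HT} on propagation of holomorphic extendability.  We
prove it directly, by the method that Bernstein \cite{Bernstein} used for
separately analytic functions; see also \cite{AR}.

In \S \ref{section:local} we prove the two lemmas just mentioned.  In
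\S \ref{section:global} we deduce Theorem \ref{mainthm}.  In
\S \ref{section:examples} we illustrate the lemmas on two examples.

\section{Two local lemmas} \label{section:local}

From now on $X$ is a Stein manifold of dimension $N \geq 3$, $M \subset X$ is
a compact real analytic submanifold of codimension 2 with CR singular set $S$,
and $H$ is a smooth Levi-flat hypersurface with $\partial H = M$.

The points $p$ at which $T_pM$ is a complex hyperplane form a real analytic
subvariety of $M$.  It is nowhere dense, since otherwise it would contain a
component of $M$, and $X$ has no compact complex submanifolds of positive
dimension.  Hence this subvariety is exactly $S$.  At $p \in M \setminus S$
the manifold $M$ is therefore \emph{generic}, that is,
$T_pM + J(T_pM) = T_pX$, and $T^c_pH$ is transverse to $M$ in $H$.  So over
$M \setminus S$ we have bundles
\begin{equation*}
T^cM \subset E := T^cH \cap TM
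\end{equation*}
of real ranks $2N-4$ and $2N-3$.  By continuity $T^cH$ is involutive up to the
boundary, and hence $E$ is involutive too.

By the Frobenius theorem, each $p \in H \setminus S$ has arbitrarily small
open neighbourhoods $U \cong P \times I$ in $H$ whose slices $P \times \{t\}$
are integral manifolds of $T^cH$.  Here $I$ is an open interval, and
$P \subset \R^{2N-2}$ is an open ball if $p \in H^o$, and a half ball including
its flat face if $p \in M$.  (In the second case, take a Frobenius chart for
$E$ on $M$ and move it by the flow of an inward pointing section of $T^cH$.
This flow preserves $T^cH$ by involutivity.)  We call $U$ a \emph{box} and its
slices \emph{plaques}.  The interior of a plaque is a connected open subset of
a leaf.

Call $p \in H$ \emph{good} if there is a holomorphic function $F$ on a
neighbourhood of $p$ in $X$ such that $dF(p) \neq 0$ and $F$ is real on $H$
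near $p$.  The good points form an open subset of $H$.  Near a good point of
$H^o$ we have $H = \{ \Im F = 0 \}$, so $H$ is real analytic there.

\begin{lemma} \label{lemma:prop}
If one point of a leaf of $H^o$ is good, then every point of that leaf is
good.
\end{lemma}

\begin{lemma} \label{lemma:max}
Let $\varphi$ be a smooth strictly plurisubharmonic function on $X$ and let
$p \in H \setminus S$.  Suppose that $\varphi \leq \varphi(p)$ on a plaque of
$H$ through $p$.  Then $p \in M$ and $p$ is good.

If $H'$ is a second smooth Levi-flat hypersurface with boundary $M$, and
$\varphi \leq \varphi(p)$ also on a plaque of $H'$ through $p$, then $H = H'$
near $p$.
\end{lemma}

Besides the Frobenius theorem, smooth and real analytic, the proofs use three
classical facts.
\begin{itemize}
\item \emph{Three circles theorem.}
Let $a$ be holomorphic on the unit disc, and let $r, \alpha \in (0,1)$.  If
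$\abs{a} \leq C$ everywhere and $\abs{a(\zeta)} \leq C\epsilon$ for
$\abs{\zeta} \leq r$, then $\abs{a(\zeta)} \leq C \epsilon^\alpha$ for
$\abs{\zeta} \leq r^\alpha$.
\item \emph{Complexification} \cite[\S 1.7]{BER}.
A real analytic CR function on a generic real analytic submanifold is locally
the restriction of a holomorphic function.
\item \emph{Rad\'o's theorem} \cite[\S 15.1]{Rudin}.
A continuous function on an open subset of $\C^n$ that is holomorphic off its
zero set is holomorphic.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemma:prop}]
At a given point of $H^o$ choose holomorphic coordinates
$(z,w) \in \C^{N-1} \times \C$ in which the complex tangent space is
$\{ w = 0 \}$.  Then $z$ and the transverse coordinate $t$ of a box are local
coordinates on $H$.  After shrinking and rescaling, we obtain a box
parametrized by
\begin{equation*}
\Psi(z,t) = \bigl( z, \psi(z,t) \bigr), \qquad (z,t) \in \bB \times I ,
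\end{equation*}
where $\bB \subset \C^{N-1}$ is the unit ball, $\psi$ is smooth, bounded and
holomorphic in $z$, and $\psi_t \neq 0$.  As leaves are connected, it suffices
to show that if $\Psi(z_0,t_0)$ is good, then so is $\Psi(z_1,t_0)$ for every
$z_1 \in \bB$.  Changing $z$ by an automorphism of $\bB$, we may assume
$z_0 = 0$.

Let $F$ be a function showing that $\Psi(0,t_0)$ is good.  Near $(0,t_0)$ the
function $F \circ \Psi$ is real valued and holomorphic in $z$, so it is a
function $h(t)$ of $t$ alone.  From $F_z + F_w \psi_z = 0$ and $dF \neq 0$ we
get $F_w \neq 0$, and so $h' = F_w \psi_t \neq 0$.  We subtract a real
constant from $F$, shrink $I$, and take $h$ as the new parameter on $I$.  Then
$t_0 = 0$ and
\begin{equation*}
F \bigl( z, \psi(z,t) \bigr) = t \qquad \text{near $(0,0)$.}
\end{equation*}
By the holomorphic implicit function theorem, $\psi$ extends holomorphically
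to a neighbourhood of a set
$\{ \norm{z} \leq r, \ \abs{t} \leq 2\delta \} \subset \C^N$, where $0<r<1$,
$\delta > 0$ and $[-2\delta,2\delta] \subset I$.  Let $C$ bound $\abs{\psi}$
both on this set and on $\bB \times I$.

The Fourier coefficients
\begin{equation*}
a_k(z) = \frac{1}{2\pi} \int_0^{2\pi}
\psi(z, \delta \sin \theta) \, e^{-ik\theta} \, d\theta , \qquad k \in \Z ,
\end{equation*}
are holomorphic on $\bB$ and bounded by $C$.  Since $\abs{\sin \theta} < 2$
when $\abs{\Im \theta} \leq 1$, for $\norm{z} \leq r$ we may shift the path of
integration to $\Im \theta = \pm 1$, which gives
$\abs{a_k(z)} \leq C e^{-\abs{k}}$.  The three circles theorem, applied on
each complex line through $0$, now yields
\begin{equation*}
\abs{a_k(z)} \leq C e^{-\alpha \abs{k}}
\qquad \text{for $\norm{z} \leq r^\alpha$ and $0 < \alpha < 1$.}
\end{equation*}
Thus $\sum_k a_k(z) e^{ik\theta}$ is holomorphic on
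$\{ \norm{z} < r^\alpha, \ \abs{\Im \theta} < \alpha \}$, and for real
$\theta$ it equals $\psi(z,\delta \sin \theta)$.

Given $z_1 \in \bB$, take $\alpha$ so small that $\norm{z_1} < r^\alpha$.
Substituting $\theta = \arcsin (t/\delta)$, we see that $\Psi$ extends
holomorphically to a neighbourhood of $(z_1,0)$ in $\C^N$.  Its Jacobian
determinant at that point is $\psi_t \neq 0$.  The last component of its local
inverse is holomorphic, has nonzero differential, and is real on $H$.  So
$\Psi(z_1,0)$ is good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:max}]
Let $L$ be the given plaque of $H$.  A strictly plurisubharmonic function has
no local maximum on a complex hypersurface, so $p$ lies in
$\partial L = L \cap M$.  In particular $p \in M \setminus S$.

Since $N \geq 3$, there is a real analytic section $\xi$ of $T^cM$ near $p$
with $\xi(p) \neq 0$.  Put
\begin{equation*}
\eta = J\xi , \qquad \nu = J [\xi,\eta](p) .
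\end{equation*}
The bracket $[\xi,\eta]$ is a section of the involutive bundle $E$, so
$\nu \in T^c_pH = T_pL$.  Let $\omega = -d\varphi \circ J$.  Strict
plurisubharmonicity means that $d\omega(v,Jv) > 0$ for $v \neq 0$.  Hence, at
$p$,
\begin{equation*}
0 < d\omega(\xi,\eta)
= \xi \bigl( \omega(\eta) \bigr) - \eta \bigl( \omega(\xi) \bigr)
- \omega \bigl( [\xi,\eta] \bigr)
= \xi^2 \varphi + \eta^2 \varphi + d\varphi(\nu) .
\end{equation*}
The fields $\xi$ and $\eta$ are tangent to $\partial L$, on which $\varphi$ is
maximal at $p$.  So $\xi^2\varphi(p) \leq 0$ and $\eta^2\varphi(p) \leq 0$,
and therefore $d\varphi(\nu) > 0$.  On the other hand, $d\varphi$ vanishes on
$E_p = T_p \partial L$ and is nonpositive on vectors pointing into $L$.  It
follows that $\nu$ points out of $L$, that is,
\begin{equation} \label{eq:side}
\nu \notin T_pM , \quad \text{and $\nu$ points out of $H$.}
\end{equation}
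As $T^c_pM$ is $J$-invariant, we conclude that
$[\xi,\eta](p) \notin T^c_pM$.  Comparing ranks gives
\begin{equation} \label{eq:E}
E = T^cM \oplus \R \, [\xi,\eta] \qquad \text{near $p$.}
\end{equation}

By \eqref{eq:E}, the bundle $E$ is real analytic near $p$.  The analytic
Frobenius theorem provides a real valued real analytic function $u$ on $M$
near $p$ with $\ker du = E$.  It is a CR function because $du$ vanishes on
$T^cM$.  So it extends to a holomorphic function $F$ near $p$, and
$dF(p) \neq 0$.

Let $L_1$ be any plaque of a small box around $p$.  Its boundary is connected
and tangent to $E$, so $F$ equals a real constant $c$ on $\partial L_1$.  Near
a boundary point, $L_1$ is a graph, holomorphic in the interior, over one side
of a smooth real hypersurface in $\C^{N-1}$.  Regard $F - c$ as a function on
that side and extend it by zero to the other side.  By Rad\'o's theorem the
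extension is holomorphic, so it vanishes identically.  As the interior of
$L_1$ is connected, $F = c$ on all of $L_1$.  Thus $F$ is real on the box, and
$p$ is good.

Near $p$, the submanifold $M$ divides the hypersurface $\{ \Im F = 0 \}$ into
two closed halves.  Since $H$ lies in this hypersurface and has boundary $M$,
it coincides near $p$ with one half, and \eqref{eq:side} says which.  Now
apply the same argument to $H'$ with the same field $\xi$.  The vector $\nu$
is unchanged, and by \eqref{eq:E} so is the bundle $E$ near $p$.  We may
therefore use the same $u$ and $F$, and $H'$ is the same half of
$\{ \Im F = 0 \}$.
\end{proof}

\section{Regularity and uniqueness} \label{section:global}

The regularity assertion of Theorem \ref{mainthm} is the case
$\hat{S} = S \subset M$ of the next statement, which is
\cite[Theorem 3.1]{Lebl:bnd} and assumes nothing about $S$.

\begin{thm} \label{regthm}
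Let $X$, $M$, $S$ and $H$ be as in \S \ref{section:local}, with $H$ compact.
Then $H^o \setminus \hat{S}$ is real analytic.
\end{thm}

The hull enters only through the following observation.

\begin{lemma} \label{lemma:hull}
If a compact set $K \subset X$ is not contained in $\hat{S}$, then some smooth
strictly plurisubharmonic function $\varphi$ on $X$ attains its maximum over
$K$ at a point $p \in K \setminus S$.
\end{lemma}

\begin{proof}
As $X$ is Stein, it carries a smooth strictly plurisubharmonic function
$\rho$.  If $S$ is empty, take $\varphi = \rho$.  Otherwise pick
$q \in K \setminus \hat{S}$ and $f$ holomorphic on $X$ with
$\abs{f(q)} > \max_S \abs{f}$.  For small $\epsilon > 0$ the function
$\varphi = \abs{f}^2 + \epsilon \rho$ satisfies $\varphi(q) > \max_S \varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regthm}]
Let $B$ be the set of points of $H^o$ that are not good, and let $K \subset H$
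be its closure.  Then $K$ is compact, and it contains no good point because
the good points form an open set.  It suffices to show that
$K \subset \hat{S}$.

If this fails, take $\varphi$ and $p \in K \setminus S$ from Lemma
\ref{lemma:hull}, and let $U \cong P \times I$ be a box around $p$.  By Lemma
\ref{lemma:prop}, $B \cap U = P^o \times A$ for some $A \subset I$, where
$P^o$ is the interior of $P$.  Taking closures in $U$ gives
$K \cap U = P \times \overline{A}$.  So the plaque through $p$ lies in $K$,
and $\varphi \leq \varphi(p)$ on it.  By Lemma \ref{lemma:max} the point $p$
is good, a contradiction.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{mainthm}]
Let $H$ and $H'$ both satisfy the hypotheses.  By Theorem \ref{regthm} their
interiors are real analytic.  The compact set $K = H \cup H'$ is not contained
in $\hat{S} = S \subset M$, so Lemma \ref{lemma:hull} gives $\varphi$ and
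$p \in K \setminus S$.  The first part of Lemma \ref{lemma:max}, applied to
whichever hypersurface contains $p$, shows that $p \in M$.  Thus $p$ lies in
both, and by the second part $H = H'$ near $p$.

Let $W$ be the set of points of $H^o$ near which $H$ and $H'$ coincide.  It is
open, and we have just seen that it is nonempty.  Let $q \in H^o$ be a limit
of points of $W$.  Then $q \in H' \setminus M$, so both hypersurfaces are real
analytic near $q$.  On a small connected neighbourhood of $q$ in $H$, a real
analytic defining function of $H'$ vanishes on a nonempty open subset, and
hence everywhere.  As the two hypersurfaces have the same dimension, $q \in W$.

Since $H$ is a connected manifold with boundary, $H^o$ is connected.  So
$W = H^o$, and taking closures gives $H \subset H'$.  By symmetry $H = H'$.
\end{proof}

\section{Examples} \label{section:examples}

Both examples are taken from \cite[\S 6]{Lebl:bnd}, and neither is needed for
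the proof.  The coordinates are $(z,w) \in \C^2 \times \C$.

\begin{example}
Let $H$ be the closed unit ball in the hyperplane $\{ \Im w = 0 \}$, and $M$
its boundary sphere.  In the proof of Lemma \ref{lemma:max} we may take
$\xi = (-\bar{z}_2, \bar{z}_1, 0)$ and $F = w$.  Then
$J[\xi,J\xi] = (2z,0)$.  This vector points out of $H$ at every point of $M$
except the two CR singularities $(0,\pm 1)$.  In dimension $N = 2$ there is no
field $\xi$ to start from, and this is the only place where the proof needs
$N \geq 3$.
\end{example}

\begin{example}
Let $\chi(s) = e^{1/s}$ for $s < 0$ and $\chi(s) = 0$ for $s \geq 0$.  The
smooth Levi-flat hypersurface
\begin{equation*}
H = \bigl\{ \Im w = \chi(\Re w), \ \Re w \leq \norm{z}^2 \bigr\}
\end{equation*}
has the real analytic boundary $M = \{ w = \norm{z}^2 \}$, with $S = \{0\}$.
The points where $H^o$ is not analytic make up the leaf
$\{ w = 0, \ z \neq 0 \}$, in agreement with Lemma \ref{lemma:prop}.  The
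closure of this leaf is not compact, so the maximum used in the proof of
Theorem \ref{regthm} does not exist.
\end{example}

\end{document}
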